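# Gradient potential estimates for obstacle problems without a Dini condition on the obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun, Song and Youn bounded the gradient of solutions to $p$-Laplace type obstacle problems by a Riesz potential of the measure datum and a Dini integral of the mean oscillation of the obstacle's flux. We show that the Dini integral can be replaced by a maximal function. The estimate holds for all $1<p<\infty$ and allows Dini continuous coefficients. Its right-hand side is finite almost everywhere for every $W^{1,p}$ obstacle, whereas the Dini integral can be infinite everywhere for a $C^1$ obstacle. As a consequence, a $C^1$ obstacle and a datum in the Lorentz space $L(n,1)$ give a continuous gradient. The main tool is a bound for the reaction measure by the energy of the obstacle divided by the gap between solution and obstacle.

## 1. Introduction

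### 1.1 Setting

Let $\Omega\subset\mathbb R^n$ be a bounded domain, with $n\ge2$, and let $1<p<\infty$, $s\ge0$, $L\ge1$. Let $A:\Omega\times\mathbb R^n\to\mathbb R^n$ be continuous, of class $C^1$ in $z\neq0$, and satisfy

$$
\begin{gathered}
|A(x,z)|+(s+|z|)|\partial_zA(x,z)|\le L(s+|z|)^{p-1},\qquad
\partial_zA(x,z)\xi\cdot\xi\ge L^{-1}(s+|z|)^{p-2}|\xi|^2,\\
|A(x,z)-A(y,z)|\le\omega(|x-y|)(s+|z|)^{p-1}.
\end{gathered}\tag{1.1}
$$

Here $\omega$ is nondecreasing and $d(R):=\int_0^R\omega(t)\,dt/t<\infty$. In the autonomous case $A=A(z)$ we have $d\equiv0$.

Let $\psi\in W^{1,p}(\Omega)$. For $\mu\in L^1\cap W^{-1,p'}$, an *energy solution* is a function $u\in W^{1,p}(\Omega)$ with $u\ge\psi$ and

$$
\int_\Omega A(x,Du)\cdot D(\phi-u)\,dx\ge\int_\Omega(\phi-u)\,d\mu
\qquad\text{for all }\phi\in u+W^{1,p}_0(\Omega),\ \phi\ge\psi. \tag{1.2}
$$

For a finite signed measure $\mu$ we use Scheven's *limits of approximating solutions* ([15]; see also [4, Definition 1.1]). We need only one consequence of that definition: there are energy solutions $u_k$, with obstacle $\psi$ and data $\mu_k$, such that

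$$
A(\cdot,Du_k)\to A(\cdot,Du)\ \text{ in }L^1(\Omega),\qquad
\limsup_k|\mu_k|(B)\le|\mu|(\overline B)\ \text{ for all balls }B. \tag{1.3}
$$

The first property holds because $Du_k\to Du$ in $L^q$ for some $q>p-1$.

Balls $B_r$ are centred at a point $x_0$, and $\langle f\rangle_r$ is the average of $f$ over $B_r$. For a measure $\sigma$ we put $[\sigma]_r=r^{1-n}|\sigma|(B_r)$. We write

$$
U=A(\cdot,Du),\qquad \Psi=A(\cdot,D\psi),\qquad
E(r)=\langle|U-\langle U\rangle_r|\rangle_r,\qquad
I(R)=\int_0^R[\mu]_t\,\frac{dt}t .
$$

Finally, $m=\max\{p',2\}$, and for $b\in\mathbb R^n$,

$$\Phi_b(t)=(s^{p-1}+|b|+t)^{p'-2}t^2 .$$

### 1.2 Previous results

For equations, gradient bounds by the Riesz potential $I$ are due to Mingione [13], Duzaar–Mingione [7], Kuusi–Mingione [10], Dong–Zhu [6] and Nguyen–Phuc [14].

For obstacles that are only in $W^{1,p}$, the best pointwise estimate I know of is that of Byun, Song and Youn. For autonomous $A$, at Lebesgue points of $U$,

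$$
|U(x_0)|\le c\Big[\langle|U|^\kappa\rangle_R^{1/\kappa}+I(R)+\mathbf D(R)+s^{p-1}\Big],\qquad
\mathbf D(R)=\Big[\int_0^R\big\langle\Phi_0(|\Psi-\langle\Psi\rangle_t|)\big\rangle_t^{1/m}\frac{dt}t\Big]^{m/p'}. \tag{1.4}
$$

This is proved in [3] for $p>2-1/n$, with $\kappa=1$. It is proved in [4, Theorem 1.1] for $p\le2-1/n$, with $\kappa=(p-1)^2/2$ and without the term $s^{p-1}$. Theorem 1.2 of [4] gives the corresponding bound for $U(x_0)-e$, where $e$ is a best constant approximation of $U$ in $L^\kappa(B_R)$.

The other results for $p$-Laplace type obstacle problems also restrict either the obstacle or the datum.

* Scheven [15] and Xiong–Zhang–Ma [16] assume $\operatorname{div}\Psi\in L^1$ and use a potential of $\operatorname{div}\Psi$.
* Lee–Ok [11] prove continuity of $Du$ under a Dini mean oscillation condition on $|D\psi|^{p-2}D\psi$.
* Giova–Grimaldi–Torricelli [8] prove that Lipschitz obstacles give locally Lipschitz minimizers. They treat autonomous functionals with $\mu=0$, and their bound involves $\|D\psi\|_{L^\infty}$.

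For uniformly elliptic problems with regular data, it is classical that gradient regularity passes from the obstacle to the solution; see [5, 12].

### 1.3 New results

Define

$$
\mathcal S_b(R)=\sup_{0<t\le R}\langle\Phi_b(|\Psi-b|)\rangle_t,\qquad
\mathcal M(R)=\inf_{b\in\mathbb R^n}\Phi_b^{-1}(\mathcal S_b(R)),\qquad
\mathcal N(R)=\inf_{b\in\mathbb R^n}\mathcal S_b(R)^{1/p'} .
$$

These quantities involve a supremum over scales, where $\mathbf D$ involves a sum over scales.

**Theorem 1.1.** *Assume (1.1), let $\kappa\in(0,1]$, and let $u$ be a limit of approximating solutions. If $B_R\subset\Omega$, $0<\rho\le R/2$ and $e\in\mathbb R^n$, then*

$$\langle|U-e|\rangle_\rho\le c\Big[\langle|U-e|^\kappa\rangle_R^{1/\kappa}+I(R)+\mathcal M(R)+d(R)(s^{p-1}+|e|)\Big],\tag{1.5}$$

$$\langle|U|\rangle_\rho\le c\Big[\langle|U|^\kappa\rangle_R^{1/\kappa}+I(R)+\mathcal N(R)+s^{p-1}\Big],\tag{1.6}$$

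$$E(\rho)\le c\Big[(\rho/R)^\alpha E(R)+I(R)+\mathcal M(R)+d(R)(s^{p-1}+\langle|U|\rangle_R)\Big].\tag{1.7}$$

*Here $\alpha=\alpha(n,p,L)\in(0,1)$, and $c$ depends only on $n,p,L,\kappa$ and $d(\operatorname{diam}\Omega)$. At a Lebesgue point $x_0$ of $U$, the left sides of (1.5) and (1.6) may be replaced by $|U(x_0)-e|$ and $|U(x_0)|$.*

The next proposition shows that Theorem 1.1 implies (1.4) for every $p$, and implies the pointwise estimates of [4, Theorems 1.1 and 1.2]. It also shows that the improvement is strict.

**Proposition 1.2.**

1. *We have $\mathcal M(R)\le2\inf_b\sup_{t\le R}\langle|\Psi-b|^m\rangle_t^{1/m}$.*
2. *Let $A$ be autonomous and $B_{2R}\subset\Omega$. Then $\mathcal M(R)\le c\,\mathbf D(2R)$ if $p\le2$, and $\mathcal N(R)\le c\,\mathbf D(2R)$ if $p\ge2$.*
3. *For the $p$-Laplacian there is $\psi\in C^1(\mathbb R^n)$ such that $\mathbf D(R)=\infty$ for every $x_0$ and $R$, while $\mathcal M(R)$ and $\mathcal N(R)$ tend to $0$ as $R\to0$, uniformly in $x_0$.*

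**Corollary 1.3.** *Under the assumptions of Theorem 1.1 the following hold.*

(a) *For every $\gamma>0$, almost every $x_0$, and $B_R\subset\Omega$,*

$$|Du(x_0)|\le c\,I(R)^{\frac1{p-1}}+c\sup_{t\le R}\langle|D\psi|^p\rangle_t^{1/p}+c\,\langle(s+|Du|)^\gamma\rangle_R^{1/\gamma},\tag{1.8}$$

*where $c$ also depends on $\gamma$.*

(b) *If $I(R)<\infty$ and $\mathcal M(r)\to0$ as $r\to0$, then $x_0$ is a Lebesgue point of $U$. The condition on $\mathcal M$ holds at every $L^p$-Lebesgue point of $D\psi$.*

(c) *Suppose $I(r)\to0$ as $r\to0$, locally uniformly in $x_0$; this holds for $\mu\in L(n,1)$. If $\psi$ is locally Lipschitz, then $Du$ is locally bounded. If $\psi\in C^1(\Omega)$, then $Du$ is continuous.*

(d) *Let $\varpi$ be a modulus of continuity such that $r^{-\alpha/2}\varpi(r)$ is nonincreasing. If $\operatorname{osc}_{B_r}\Psi+I(r)+d(r)=O(\varpi(r))$ locally uniformly in $x_0$, then $U$ locally has modulus of continuity $O(\varpi)$. No Dini condition on $\varpi$ is needed.*

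The obstacle term is sharp in two respects.

**Proposition 1.4.**

1. *For the $p$-Laplacian with $p\le n$ and $\mu=0$, estimate (1.8) fails if $\langle|D\psi|^p\rangle_t^{1/p}$ is replaced by $\langle|D\psi|^q\rangle_t^{1/q}$ with any $q<p$.*
2. *Already for the Laplacian, Theorem 1.1 fails if $\inf_b$ and $\sup_t$ are interchanged in the definitions of $\mathcal M$ and $\mathcal N$.*

We work throughout under (1.1). We do not treat the divergence-form data and mean oscillation coefficients of [11], the $u$-dependent operators of [16], or the integrands of [8] that are strictly convex only at infinity.

### 1.4 Method

The proofs in [3, 4, 11] compare $u$ with a solution of $\operatorname{div}A(Dv)=\operatorname{div}\Psi$. For that equation a continuous $\Psi$ does not give a bounded gradient, even for the Laplacian.

We instead write $-\operatorname{div}U=\mu+\nu$, where $\nu\ge0$ is the reaction of the obstacle, and split the scales into two groups. As long as $u-\psi=O(r)$ on a fixed fraction of $B_r$, the flux $U$ stays close to that of the obstacle, and no errors accumulate. Once this fails, the relative gap $(u-\psi)/r$ grows geometrically at smaller scales. Proposition 4.2 then makes the Riesz potential of $\nu$ converge. This is a measure-theoretic form of the classical distinction between points near to and far from the contact set.

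Section 3 concerns equations only. Flux excess estimates of that kind go back to [1, 3, 4], and the truncation technique to [2]. We include a short proof covering all $p>1$ and Dini coefficients. The new argument for obstacles is in Sections 4 and 5.

## 2. Preliminaries

Put $p_0=\min\{p,2\}$, $p_1=\max\{p,2\}$ and $n'=n/(n-1)$. Let $T_k$ be truncation at the levels $\pm k$, and let $V(z)=(s^2+|z|^2)^{(p-2)/4}z$.

It is standard (see [1, Lemma 2.1] and [4, §2.2]) that $A(x,\cdot)$ and $V$ are homeomorphisms of $\mathbb R^n$ and that

$$s^{p-1}+|A(x,z)|\approx(s+|z|)^{p-1},\tag{2.1}$$

$$
\begin{aligned}
|A(x,z)-A(x,z')|\,|z-z'|&\approx(A(x,z)-A(x,z'))\cdot(z-z')\\
&\approx|V(z)-V(z')|^2\approx(s+|z|+|z'|)^{p-2}|z-z'|^2 .
\end{aligned}\tag{2.2}
$$

As in [3, 4], we use shifted power functions. A *profile* is a function $g(t)=C(a+t)^{p-2}t$ with $C>0$ and $a\ge0$. We always write $G(t)=tg(t)$. For $y\ge1$, $0<\varepsilon\le1$ and $k>0$,

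$$
\begin{gathered}
y^{p_0-1}g(t)\le g(yt)\le y^{p_1-1}g(t),\qquad (t/k)^{p_0}\le1+G(t)/G(k),\\
g(t)\tau\le\varepsilon G(t)+\varepsilon^{1-p_1}G(\tau).
\end{gathered}\tag{2.3}
$$

The last inequality (Young's) follows by separating the cases $\tau\le\varepsilon t$ and $\tau>\varepsilon t$. No constant below depends on $C$ or $a$.

For $b\in\mathbb R^n$ define $z_b$ by $A(x_0,z_b)=b$. Put $a_b=s+|z_b|$ and $g_b(t)=(a_b+t)^{p-2}t$. By (2.1),

$$s^{p-1}+|b|+g_b(t)\approx(a_b+t)^{p-1},\qquad \Phi_b(g_b(t))\approx G_b(t).\tag{2.4}$$

Let $w\in W^{1,p}$, $F\in L^{p'}$ and $0\le h\in L^p$. We call $(w,F,h)$ a *$g$-triple* if, almost everywhere,

$$|F|\le c_0\,g(|Dw|+h),\qquad F\cdot Dw\ge c_0^{-1}G(|Dw|)-c_0G(h).\tag{2.5}$$

The constant $c_0=c_0(n,p,L)$ is fixed by the next lemma.

**Lemma 2.1.** *Let $u,f\in W^{1,p}$, $b\in\mathbb R^n$ and $0\le h\in L^p$, with $g_b(h)\ge|A(x,Df)-b|$. Then $(u-f,\ A(x,Du)-b,\ h)$ is a $g_b$-triple.*

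*Proof.* Fix $x$ and define $\xi$ by $A(x,\xi)=b$. By (2.1), $s+|\xi|\approx a_b$. So (2.2) gives, for every $z$,

$$|A(x,z)-b|\approx g_b(|z-\xi|),\qquad (A(x,z)-b)\cdot(z-\xi)\approx G_b(|z-\xi|).$$

In particular $|Df-\xi|\le ch$. Write $D(u-f)=(Du-\xi)-(Df-\xi)$ and apply (2.3). ∎

**Scaling.** Let $(w,F,h)$ be a $g$-triple with $-\operatorname{div}F=\sigma$, and let $r,\lambda>0$. The functions $w/(\lambda r)$, $F/g(\lambda)$, $h/\lambda$, evaluated at $x_0+ry$, form a $\tilde g$-triple. Here $\tilde g(t)=g(\lambda t)/g(\lambda)$, so $\tilde g(1)=1$. The new measure satisfies $[\tilde\sigma]_t=[\sigma]_{tr}/g(\lambda)$. We call this *scaling by $(r,\lambda)$*.

If $F\in L^{p'}(B)$ and $-\operatorname{div}F=\sigma$ is a measure, then smooth approximation gives

$$\Big|\int_BF\cdot D\phi\Big|\le\|\phi\|_\infty|\sigma|(B)\qquad\text{for }\phi\in W^{1,p}_0(B)\cap L^\infty(B).\tag{2.6}$$

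We use two known estimates for homogeneous equations. Both hold for all $p>1$ and $\gamma\in(0,1)$, with $c=c(n,p,L,\gamma)$.

**(R1)** If $\operatorname{div}A(x,Dv)=0$ in $B_r$, then
$$\langle(s+|Dv|)^p\rangle_{r/2}^{1/p}\le c\langle(s+|Dv|)^\gamma\rangle_r^{1/\gamma}.$$
See [9, Theorem 6.7 and Remark 6.12].

**(R2)** There is $\beta=\beta(n,p,L)\in(0,1)$ such that, if $\operatorname{div}A(x_0,Dv)=0$ in $B_r$ and $z\in\mathbb R^n$, then
$$\sup_{B_{r/4}}|Dv-z|+r^\beta[Dv]_{C^{0,\beta}(B_{r/4})}\le c\langle|Dv-z|^\gamma\rangle_r^{1/\gamma}.$$
See [6, Theorem 2.1 and its proof].

## 3. Equations with measure data

In Lemmas 3.1 and 3.2, $(w,F,h)$ is a $g$-triple and $-\operatorname{div}F=\sigma$ is a Radon measure with negative part $\sigma^-$.

**Lemma 3.1.** *Suppose that $g(1)=1$, that $\langle|F|\rangle_2$, $[\sigma^-]_2$ and $\langle G(h)\rangle_2$ are at most $1$, and that $0$ is a median of $w$ on $B_1$. Then for $k\ge1$,*

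$$\int_{B_1\cap\{|w|<k\}}G(|Dw|)\le ck,\qquad |B_1\cap\{|w|\ge k\}|\le c\,g(k)^{-n'}.\tag{3.1}$$

*Moreover $\|F\|_{L^q(B_1)}\le c$ for some $q=q(n,p)\in(1,p')$.*

*Proof.* Since $|\sigma|=\sigma+2\sigma^-$, testing the equation with a cutoff function gives $|\sigma|(B_{3/2})\le c$. Let $\zeta\in C_c^\infty(B_{3/2})$ be a cutoff equal to $1$ on $B_1$. Applying (2.6) to $\zeta T_k(w)$ gives $\int_{\{|w|<k\}}\zeta F\cdot Dw\le ck$. With (2.5), this is the first estimate.

Each function $f=T_k(w_\pm)$ vanishes on at least half of $B_1$. The Sobolev–Poincaré inequality and Young's inequality give, on $B_1$,

$$\|G(f)\|_{n'}\le c\int g(f)|Df|\le\tfrac12\|G(f)\|_{n'}+c\int G(|Df|).$$

Hence $G(k)\,|B_1\cap\{|w|\ge k\}|^{1/n'}\le ck$, which is the second estimate.

Define $\varepsilon>0$ by $n'(1-\varepsilon(p_1-1))=1+\varepsilon$. For $t\ge1$ put $y=g(t)$ and $k=ty^{-\varepsilon}$. By (2.3), $g(k)\ge y^{(1+\varepsilon)/n'}\ge1$, so $k\ge1$. Then (3.1) gives

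$$|B_1\cap\{g(|Dw|)>y\}|\le c\,g(k)^{-n'}+ck/G(t)\le c\,y^{-1-\varepsilon}.$$

Also $g(h)^{p_1'}\le1+G(h)$. So any $q$ with $1<q<\min\{1+\varepsilon,p_1'\}$ works. ∎

**Lemma 3.2.** *If $\langle G(h)\rangle_{2r}\le G(\lambda)$ for some $\lambda\ge0$, then*

$$\langle|F|^q\rangle_r^{1/q}\le c\big(\langle|F|\rangle_{2r}+[\sigma^-]_{2r}+g(\lambda)\big).\tag{3.2}$$

*If $h\equiv\lambda$ on $B_{3R/4}$ and $\kappa\in(0,1]$, then*

$$\langle|F|\rangle_{R/2}\le c_\kappa\big(\langle|F|^\kappa\rangle_{3R/4}^{1/\kappa}+[\sigma^-]_{3R/4}+g(\lambda)\big).\tag{3.3}$$

*Proof.* For (3.2), choose $\lambda'$ so that $g(\lambda')$ equals the bracket on the right, which we may assume is positive. Scale by $(r,\lambda')$, subtract a median, and apply Lemma 3.1.

For (3.3), take $R=1$ and $\kappa<1$, and let $1/2\le t<t'\le3/4$. Cover $B_t$ by balls of radius $(t'-t)/2$, centred in $B_t$, whose doubles have bounded overlap. Then (3.2) gives

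$$\|F\|_{L^q(B_t)}\le c(t'-t)^{-n}\big(\|F\|_{L^1(B_{t'})}+\sigma^-(B_{3/4})+g(\lambda)\big).$$

Interpolate $L^1$ between $L^\kappa$ and $L^q$, use Young's inequality, and remove the resulting term $\frac12\|F\|_{L^q(B_{t'})}$ by the iteration lemma [9, Lemma 6.1]. ∎

**Lemma 3.3.** *There is $\theta=2^{-l}$, with $l=l(n,p,L)\ge4$ an integer, such that the following holds. If $u\in W^{1,p}(B_r)$ and $-\operatorname{div}U=\sigma$ is a finite measure, then*

$$E(\theta r)\le\tfrac12E(r)+cP,\qquad P=[\sigma]_r+\omega(r)\big(s^{p-1}+\langle|U|\rangle_r\big).$$

*Proof.* We always have $E(\theta r)\le2\theta^{-n}E(r)$. So it suffices to find $\theta$ and $\delta\in(0,1)$ such that $P\le\delta E(r)$ and $E(r)>0$ imply $E(\theta r)\le\frac12E(r)$. After a translation and a dilation, $x_0=0$ and $r=2$.

*Step 1: normalization.* Let $b=\langle U\rangle_2$ and $z=z_b$. Define $\lambda$ by $g_b(\lambda)=E(2)$, and put $\Sigma=a_b+\lambda$. By (2.4),

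$$\omega(2)\Sigma^{p-1}\le cP\le c\delta\,g_b(\lambda).$$

Set

$$
w=\frac{u-z\cdot x}\lambda,\qquad
\mathcal A(x,\eta)=\frac{A(x,z+\lambda\eta)-b}{g_b(\lambda)},\qquad
F=\mathcal A(x,Dw),\qquad g(t)=\frac{g_b(\lambda t)}{g_b(\lambda)} .
$$

Subtract a constant so that $w$ has median $0$ on $B_1$. For small $\delta$, Lemma 2.1 shows that $(w,F,1)$ is a $g$-triple. Also $\langle|F|\rangle_2=1$ and $[\operatorname{div}F]_2\le\delta$. Hence Lemma 3.1 applies.

Put

$$\varrho(\eta,\eta')=\frac{s+|z+\lambda\eta|+|z+\lambda\eta'|}\Sigma,\qquad Q(\eta,\eta')=\varrho(\eta,\eta')^{p-2}|\eta-\eta'|^2 .$$

By (2.2), $Q(\eta,0)\approx G(|\eta|)$ and $Q^{1/2}$ is comparable to a metric. Together with (1.1), this gives

$$
\begin{gathered}
(\mathcal A(x,\eta)-\mathcal A(x,\eta'))\cdot(\eta-\eta')\approx Q(\eta,\eta'),\qquad
G(|\eta'|)\le cG(|\eta|)+cQ(\eta,\eta'),\\
|\mathcal A(x,\eta)-\mathcal A(0,\eta)|\le c\delta\,\varrho(\eta,\eta')^{p-1}.
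\end{gathered}\tag{3.4}
$$

Suppose $|\eta|,|\eta'|\le M$ with $M\ge1$. Then $\lambda|\eta-\eta'|\le\varrho\Sigma$ and $\Sigma\le\varrho\Sigma+2M\lambda$. It follows that $|\eta-\eta'|/(4M)\le\varrho\le2M$. Therefore

$$|\mathcal A(0,\eta)-\mathcal A(0,\eta')|\le c_M|\eta-\eta'|^{p_0-1},\qquad|\eta-\eta'|^{p_1}\le c_MQ(\eta,\eta').\tag{3.5}$$

*Step 2: removing the measure.* Let $v\in w+W^{1,p}_0(B_1)$ solve $\operatorname{div}\mathcal A(x,Dv)=0$. Testing with $T_k(w-v)$ gives

$$\int_{B_1\cap\{|w-v|<k\}}Q(Dw,Dv)\le c\delta k.\tag{3.6}$$

Combining this with (3.1), (3.4) and (2.3), we get for $k\ge1$

$$\int_{B_1\cap\{|w|<2k\}}|Dw|^{p_0}+\int_{B_1\cap\{|w|<2k,\ |w-v|<2k\}}|Dv|^{p_0}\le ck.\tag{3.7}$$

The function $f=\min\{|w-v|,(2k-|w|)_+\}$ belongs to $W^{1,p}_0(B_1)$, and $\int|Df|^{p_0}\le ck$ by (3.7). Moreover $f\ge k$ where $|w|<k\le|w-v|$. So Poincaré's inequality and (3.1) give

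$$|X_k|\le ck^{1-p_0},\qquad X_k:=B_1\cap\big(\{|w|\ge k\}\cup\{|w-v|\ge k\}\big).$$

Using (3.7) outside $X_k$, we find $|B_1\cap\{|Dw|+|Dv|>k\}|\le ck^{1-p_0}$. We also use (3.6) outside $X_k$, with $k=\delta^{-1/3}$. With $\gamma=(p_0-1)/2$, the results are

$$\int_{B_1}(|Dw|+|Dv|)^\gamma\le c,\qquad|B_1\cap\{Q(Dw,Dv)>\delta^{1/3}\}|\le c\,\delta^{(p_0-1)/3}.\tag{3.8}$$

*Step 3: freezing the coefficients.* Let $\bar v\in v+W^{1,p}_0(B_{1/2})$ solve $\operatorname{div}\mathcal A(0,D\bar v)=0$. Apply (R1) to $z\cdot x+\lambda v$ and use (3.8). Then apply the usual energy estimate to $z\cdot x+\lambda\bar v$. This gives $\int_{B_{1/2}}\varrho(Dv,D\bar v)^p\le c$.

Test both equations with $v-\bar v$. By (3.4), with $Q$ and $\varrho$ evaluated at $(Dv,D\bar v)$,

$$\int_{B_{1/2}}Q\le c\delta\int_{B_{1/2}}\varrho^{p-1}|Dv-D\bar v|=c\delta\int_{B_{1/2}}\varrho^{p/2}Q^{1/2}.$$

Hence

$$\int_{B_{1/2}}Q(Dv,D\bar v)\le c\delta^2.\tag{3.9}$$

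By (3.4), $|D\bar v|^{p_0}\le c(1+|Dv|^{p_1}+Q(Dv,D\bar v))$. So $\int_{B_{1/2}}|D\bar v|^{\gamma p_0/p_1}\le c$. Now (R2), applied to $z\cdot x+\lambda\bar v$, gives $\|D\bar v\|_{C^{0,\beta}(B_{1/8})}\le c$. By (3.5), the field $\bar F=\mathcal A(0,D\bar v)$ has norm at most $c$ in $C^{0,\beta(p_0-1)}(B_{1/8})$.

*Step 4: conclusion.* Let $M$ be large. By (3.8) and (3.9), outside a subset of $B_{1/8}$ of measure at most $c(M^{-\gamma}+\delta^{(p_0-1)/3})$ we have

$$|Dw|,|Dv|,|D\bar v|\le M,\qquad Q(Dw,Dv),\ Q(Dv,D\bar v)\le\delta^{1/3}.$$

At such points, (3.4) and (3.5) give $|F-\bar F|\le c_M\delta^{(p_0-1)/(3p_1)}$. On the exceptional set we use Hölder's inequality and $\|F-\bar F\|_{L^q(B_{1/8})}\le c$. For $\theta\le1/16$ this yields

$$\frac{E(2\theta)}{E(2)}\le c\,\theta^{\beta(p_0-1)}+c\,\theta^{-n}\Big[\big(M^{-\gamma}+\delta^{\frac{p_0-1}3}\big)^{1-\frac1q}+c_M\delta^{\frac{p_0-1}{3p_1}}\Big].$$

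Choose $\theta$, then $M$, then $\delta$, so that the right side is at most $1/2$. ∎

From now on $\alpha=1/l$. Given $B_R\subset\Omega$ and $e\in\mathbb R^n$, we write

$$r_j=2^{-j-1}R,\qquad E_j=E(r_j),\qquad K_j=\langle|U-e|\rangle_{r_j},\qquad\bar e=s^{p-1}+|e|.$$

**Lemma 3.4.** *Let $u\in W^{1,p}(B_R)$, and let $-\operatorname{div}U=\sigma$ be a Radon measure. For $0\le i\le J$,*

$$K_J\le cK_i+cW,\qquad E_J\le c\,2^{-\alpha(J-i)}E_i+cW,\qquad\text{where }\ W=\sum_{j=i}^{J-1}[\sigma]_{r_j}+d(R)(K_i+\bar e).$$

*Proof.* Put $P_j=[\sigma]_{r_j}+\omega(r_j)(K_j+\bar e)$. Iterating Lemma 3.3 gives, for $i\le k\le J$,

$$E_k\le c\,2^{-\alpha(k-i)}E_i+c\sum_{j=i}^{k-1}2^{-\alpha(k-j)}P_j.\tag{3.10}$$

Sum these inequalities, and use $|\langle U\rangle_{r_{j+1}}-\langle U\rangle_{r_j}|\le2^nE_j$ and $E_i\le2K_i$. We get

$$K_k\le cK_i+c\sum_{j=i}^{k-1}P_j.$$

Since $\sum_j\omega(r_j)\le2d(R)\le c$, the discrete Gronwall inequality gives $K_k\le c(K_i+W)$ for $i\le k\le J$. Hence $\sum_{j=i}^{J-1}P_j\le cW$, and (3.10) gives the bound for $E_J$. ∎

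## 4. The reaction of the obstacle

In this section $u$ is an energy solution, and all balls are compactly contained in $\Omega$. By (1.2), the distribution

$$\nu:=-\operatorname{div}U-\mu$$

is nonnegative, so it is a Radon measure. Thus $\sigma=\mu+\nu$ satisfies $\sigma^-\le|\mu|$. Fix $b\in\mathbb R^n$ and put

$$g=g_b,\qquad w=u-\psi\ge0,\qquad F=U-b,\qquad h=g^{-1}(|\Psi-b|).$$

By Lemma 2.1, $(w,F,h)$ is a $g$-triple. By (2.4), $G(h)\approx\Phi_b(|\Psi-b|)$.

**Lemma 4.1.** *For $k>0$ and $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$,*

$$k\int\zeta^{p_1}d\nu+\int_{\{w<k\}}\zeta^{p_1}G(|Dw|)\le c\int_{\{w<k\}}G(k|D\zeta|)+c\int\zeta^{p_1}G(h)+ck\int\zeta^{p_1}d|\mu|.\tag{4.1}$$

*Proof.* Let $\eta=\zeta^{p_1}$ and $\phi=\eta\min\{w,k\}$. Since $0\le\phi\le w$, both $u+\phi$ and $u-\phi$ are admissible in (1.2). Hence $\int F\cdot D\phi=\int\phi\,d\mu$.

Subtract this from $k\int F\cdot D\eta=k\int\eta\,d\mu+k\int\eta\,d\nu$. Since $k\eta-\phi=\eta(k-w)_+$, we obtain

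$$k\int\eta\,d\nu+\int_{\{w<k\}}\eta\,F\cdot Dw=\int(k-w)_+F\cdot D\eta-\int\eta\,(k-w)_+\,d\mu .$$

Young's inequality, with $\varepsilon\zeta$ in place of $\varepsilon$, gives

$$k|F||D\eta|\le c\,\zeta^{p_1-1}g(|Dw|+h)\,k|D\zeta|\le c\varepsilon\,\eta\,G(|Dw|+h)+c\varepsilon^{1-p_1}G(k|D\zeta|).$$

Use (2.5) on the left, and choose $\varepsilon$ small to absorb the term containing $Dw$. ∎

Inequality (4.1) is invariant under the scaling of Section 2. The next result is the key estimate. It plays the role of a Lewy–Stampacchia inequality when $\operatorname{div}\Psi$ is not a measure.

**Proposition 4.2.** *There is $\delta_0=\delta_0(n,p,L)\in(0,1)$ with the following property. If $\tau>0$ and*

$$|B_r\cap\{w<\tau r\}|\le\delta_0|B_r|,$$

*then*

$$[\nu]_{r/2}+g(\tau)\,\frac{|B_{r/2}\cap\{w<\frac34\tau r\}|}{|B_{r/2}|}\le c\Big([\mu]_r+\frac{\langle G(h)\rangle_r}{\tau}\Big).\tag{4.2}$$

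*Proof.* We run De Giorgi's iteration until it reaches the size of the data. Scale by $(r,\tau)$, so that $r=\tau=g(1)=1$. Put

$$\Delta=|\mu|(B_1)+\int_{B_1}G(h),\qquad\rho_j=\tfrac12+2^{-j-1},\qquad k_j=\tfrac34+2^{-j-2},$$

$$Y_j=|B_{\rho_j}\cap\{w<k_j\}|,\qquad Z_j=2^{jp_1}Y_j.$$

Take cutoffs $\zeta_j\in C_c^\infty(B_{\rho_j})$ equal to $1$ on $B_{\rho_{j+1}}$, with $|D\zeta_j|\le2^{j+3}$. By (4.1), for every $j$,

$$\nu(B_{1/2})+\int_{\{w<k_j\}}\zeta_j^{p_1}G(|Dw|)\le c(Z_j+\Delta).\tag{4.3}$$

Let $f_j=\zeta_j^{p_1}(k_j-w)_+$. Since $t\le1+G(t)$, (4.3) gives $\int|Df_j|\le c(Z_j+\Delta)$. Also $f_j\ge2^{-j-3}$ on a set of measure $Y_{j+1}$. The Sobolev inequality in $W^{1,1}_0$ therefore gives

$$Z_{j+1}\le c\,2^{(p_1+n')j}(Z_j+\Delta)^{n'}.$$

We claim that $\inf_jZ_j\le\Delta$. This is clear if some $Z_j\le\Delta$. Otherwise $Z_{j+1}\le c\,2^{(p_1+n')j}Z_j^{n'}$ for all $j$, and $Z_0\le\delta_0|B_1|$. For small $\delta_0$ this forces $Z_j\to0$ by [9, Lemma 7.1], and the claim holds again.

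Taking the infimum over $j$ in (4.3) gives $\nu(B_{1/2})\le c\Delta$. Finally, $|B_{1/2}\cap\{w<3/4\}|\le\inf_jZ_j\le\Delta$. Scaling back gives (4.2). ∎

The next lemma treats the opposite case.

**Lemma 4.3.** *Suppose that $\tau>0$, $[\mu]_{2r}\le g(\tau)$, $\langle G(h)\rangle_{2r}\le G(\tau)$, and*

$$|B_r\cap\{w<\tau r\}|>\delta_0|B_r|.$$

*Then $|F|\le c\,g(\tau)$ on at least half of $B_r$, and*

$$\langle|F|\rangle_r\le\tfrac12\langle|F|\rangle_{2r}+c\,g(\tau).\tag{4.4}$$

*Proof.* Scale so that $r=\tau=g(1)=1$. All level sets below are taken in $B_1$. For $k\ge1$, (4.1) gives $\int_{\{w<k\}}G(|Dw|)\le cG(k)$. By (2.3),

$$\int_{\{w<k\}}|Dw|^{p_0}\le ck^{p_0}.\tag{4.5}$$

The function $\min\{(w-k)_+,k\}$ vanishes on a set of measure at least $\delta_0|B_1|$. Poincaré's inequality, Hölder's inequality and (4.5) give

$$k\,|\{w\ge2k\}|\le c\int_{\{k<w<2k\}}|Dw|\le ck\,|\{k<w<2k\}|^{1/p_0'}.$$

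Divide by $k$, raise to the power $p_0'$, and sum over $k=1,2,4,\dots,2^{N-1}$. We get $|\{w\ge2^N\}|\le cN^{-1/p_0'}$. Using (4.5) once more,

$$|\{|Dw|>t\}|\le cN^{-1/p_0'}+c\,(2^N/t)^{p_0}.$$

We also have $|\{h>t\}|\le c/G(t)$. So for each $\varepsilon>0$ there is $t_\varepsilon=t_\varepsilon(n,p,L)$ with $|\{|F|>t_\varepsilon\}|\le\varepsilon|B_1|$. The choice $\varepsilon=1/2$ gives the first assertion.

By Hölder's inequality and (3.2),

$$\langle|F|\rangle_1\le t_\varepsilon+c\,\varepsilon^{1-1/q}\big(\langle|F|\rangle_2+1\big).$$

Taking $\varepsilon$ small gives (4.4). ∎

## 5. Proof of Theorem 1.1

**Reduction to energy solutions.** We prove the three estimates for energy solutions, with $I(R)$ replaced by the smaller quantity

$$I_*=\int_\rho^R[\mu]_t\,\frac{dt}t .$$

The general case then follows from (1.3). Indeed, all the averages converge and the obstacle is fixed. The functions $t\mapsto[\mu_k]_t$ are uniformly bounded on $[\rho,R]$, and $|\mu|(\partial B_t)=0$ for almost every $t$. So Fatou's lemma gives $\limsup_k\int_\rho^R[\mu_k]_t\,dt/t\le I(R)$.

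We use the notation of Lemma 3.4, and choose $J\ge0$ with $r_{J+1}<\rho\le r_J$. Then

$$[\mu]_{3R/4}+\sum_{j=0}^J[\mu]_{r_j}\le cI_*.\tag{5.1}$$

**Step 1: the first scale.** Put

$$H=\langle|U-e|^\kappa\rangle_R^{1/\kappa}+I_*+d(R)\,\bar e .$$

On $B_{3R/4}$ we have $|A(x,z_e)-e|\le\omega(3R/4)\,a_e^{p-1}\le c\,d(R)\bar e$. Apply Lemma 2.1 with $f=z_e\cdot x$, the vector $e$, and a constant $h$. Since $\sigma^-\le|\mu|$, (3.3) gives

$$K_0\le cH.\tag{5.2}$$

**Step 2: a stopping scale.** Fix $b$ with $\mathcal S_b:=\mathcal S_b(R)<\infty$. If there is no such $b$, there is nothing to prove. Let $g,w,F,h$ be as in Section 4, so that $\langle G(h)\rangle_t\le c\,\mathcal S_b$ for $t\le R$.

By (2.4), there is $c_*=c_*(n,p,L)\ge1$ with $\Phi_b(g(t))\le c_*G(t)$. Let $\lambda>0$ be any number such that

$$I_*\le g(\lambda),\qquad\mathcal S_b\le c_*G(\lambda).\tag{5.3}$$

Put $\tau=\Lambda\lambda$, where $\Lambda=\Lambda(n,p,L)\ge1$ is a large constant fixed in Step 4. By (5.1) and (2.3), for large $\Lambda$ we have

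$$[\mu]_{r_j}\le g(\tau),\qquad\langle G(h)\rangle_{r_j}\le G(\tau)\qquad(0\le j\le J).$$

Call $j\in\{1,\dots,J\}$ a *contact scale* if $|B_{r_j}\cap\{w<\tau r_j\}|>\delta_0|B_{r_j}|$. Let $i\in\{0,\dots,J\}$ be the largest index such that $1,\dots,i$ are all contact scales.

**Step 3: the contact scales.** Suppose $i\ge1$. By Lemma 4.3, $|U-b|\le c\,g(\lambda)$ on at least half of $B_{r_1}$. Averaging $|b-e|\le|U-b|+|U-e|$ over that set gives

$$|b-e|\le c\,g(\lambda)+cK_0\qquad(\text{if }i\ge1).\tag{5.4}$$

Iterating (4.4) and using (5.4),

$$\langle|U-b|\rangle_{r_i}\le2^{-i}\langle|U-b|\rangle_{r_0}+c\,g(\lambda)\le c\,2^{-i}K_0+c\,g(\lambda).$$

Consequently

$$K_i\le cK_0+c\,g(\lambda),\qquad E_i\le c\,2^{-i}K_0+c\,g(\lambda).\tag{5.5}$$

These two bounds hold trivially when $i=0$.

**Step 4: the remaining scales.** Suppose $i<J$, and put $\tau_j=(3/2)^{j-i-1}\tau$. We claim that

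$$|B_{r_j}\cap\{w<\tau_jr_j\}|\le\delta_0|B_{r_j}|\qquad(i+1\le j\le J).\tag{5.6}$$

For $j=i+1$ this holds by the choice of $i$. Assume it holds for some $j\le J$. Since $\frac34\tau_jr_j=\tau_{j+1}r_{j+1}$, Proposition 4.2 gives

$$[\nu]_{r_{j+1}}+g(\tau_j)\frac{|B_{r_{j+1}}\cap\{w<\tau_{j+1}r_{j+1}\}|}{|B_{r_{j+1}}|}\le c\Big([\mu]_{r_j}+\frac{\mathcal S_b}{\tau_j}\Big).\tag{5.7}$$

By (5.1), (5.3) and (2.3), the right side is at most $c\,g(\lambda)\le c\Lambda^{1-p_0}g(\tau_j)$, with $c$ independent of $\Lambda$. We fix $\Lambda$ so large that also $c\Lambda^{1-p_0}\le\delta_0$. This proves (5.6) by induction.

The numbers $\tau_j$ grow geometrically, so summing (5.7) gives

$$\sum_{j=i+2}^J[\mu+\nu]_{r_j}\le c\Big(I_*+\frac{\mathcal S_b}\lambda\Big).$$

Now, for any $i\le J$, apply Lemma 3.4 between the indices $i'=\min\{i+2,J\}$ and $J$. Since $K_{i'}\le cK_i$ and $E_{i'}\le cE_i$, we obtain

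$$K_J\le c\big(K_i+H+\mathcal S_b/\lambda\big),\tag{5.8}$$

$$E_J\le c\big(2^{-\alpha(J-i)}E_i+I_*+\mathcal S_b/\lambda+d(R)(K_i+\bar e)\big).\tag{5.9}$$

Note also that $\langle|U-e|\rangle_\rho\le2^nK_J$ and $E(\rho)\le2^{n+1}E_J$.

**Step 5: proof of (1.5) and (1.7).** For $\varepsilon>0$, define $\lambda$ by

$$g(\lambda)=I_*+\Phi_b^{-1}(\mathcal S_b)+\varepsilon .$$

Then (5.3) holds, and $\mathcal S_b/\lambda\le c_*g(\lambda)$. By (5.2), (5.5) and (5.8), $K_J\le c(H+g(\lambda))$. Letting $\varepsilon\to0$ and taking the infimum over $b$ gives (1.5).

For (1.7), take $e=\langle U\rangle_R$. Then $K_0\le2^nE(R)$ and $K_0+|e|\le c\langle|U|\rangle_R$. By (5.5) and (5.9),

$$E_J\le c\,2^{-\alpha J}E(R)+c\,g(\lambda)+c\,d(R)\big(s^{p-1}+\langle|U|\rangle_R\big),$$

and we conclude in the same way.

**Step 6: proof of (1.6).** If $p\le2$, then $\Phi_b(t)\ge t^{p'}$. Hence $\mathcal M\le\mathcal N$, and (1.6) follows from (1.5).

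Let $p>2$. Take $e=0$ and define $\lambda$ by

$$\lambda^{p-1}=H+s^{p-1}+\mathcal S_b^{1/p'}+\varepsilon .$$

Since $g(\lambda)\ge\lambda^{p-1}$, condition (5.3) holds. Also $\mathcal S_b/\lambda\le\lambda^{p-1}$.

If $i=0$, then $K_i\le c\lambda^{p-1}$ by (5.2). If $i\ge1$, then (5.4) gives $s^{p-1}+|b|\le c\,g(\lambda)$. By (2.4), this implies

$$(a_b+\lambda)^{p-1}\le c\,(a_b+\lambda)^{p-2}\lambda .$$

So $a_b\le c\lambda$ and $g(\lambda)\le c\lambda^{p-1}$, and (5.5) again gives $K_i\le c\lambda^{p-1}$.

In both cases (5.8) yields $K_J\le c\lambda^{p-1}$. Letting $\varepsilon\to0$ and taking the infimum over $b$ gives (1.6). ∎

## 6. Proofs of the remaining statements

### Proof of Proposition 1.2

(1) We have $1\le t\Phi_b'(t)/\Phi_b(t)\le m$. Hence $\Phi_b(t)\le\Phi_b(\tau)(1+(t/\tau)^m)$ for $\tau>0$. If $\tau\ge\sup_{t\le R}\langle|\Psi-b|^m\rangle_t^{1/m}$, it follows that $\mathcal S_b(R)\le2\Phi_b(\tau)\le\Phi_b(2\tau)$.

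(2) Telescoping over dyadic radii gives, for any $f\in L^m(B_{2R})$,

$$\sup_{t\le R}\langle|f-\langle f\rangle_R|^m\rangle_t^{1/m}\le c\int_0^{2R}\inf_{\xi}\langle|f-\xi|^m\rangle_t^{1/m}\,\frac{dt}t.\tag{6.1}$$

For $p\le2$, apply this to $f=\Psi$, and use part (1) and $t^{p'}\le\Phi_0(t)$.

For $p\ge2$, (2.2) and (2.4) give, for every $b$,

$$|V(D\psi)-V(z_b)|^2\approx\Phi_b(|\Psi-b|)\le\Phi_0(|\Psi-b|).$$

Apply (6.1) to $f=V(D\psi)$. On the left use the $b$ with $V(z_b)=\langle f\rangle_R$, and on the right use $b=\langle\Psi\rangle_t$. This gives $\mathcal N(R)^{p'/2}\le c\,\mathbf D(2R)^{p'/2}$.

(3) Let $N_k=2^{2^k}$, and set

$$f(t)=\sum_{k\ge1}k^{-2}\cos(N_kt),\qquad\psi(x)=\int_0^{x_1}|f|^{p'-2}f\,dt.$$

Then $\psi\in C^1$, and $\Psi=f(x_1)e_1$ is bounded and uniformly continuous. So $\mathcal M(R)$ and $\mathcal N(R)$ tend to $0$ uniformly.

On any ball, $|\langle e^{iyx_1}\rangle_t|\le c/(t|y|)$ for real $y\neq0$. Every frequency of $f-\langle f\rangle_t$ other than $N_k$ is at distance at least $N_k/2$ from $N_k$. Therefore, for large $k$ and $t\ge N_k^{-1/2}$,

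$$\langle|f-\langle f\rangle_t|\rangle_t\ge\big|\langle(f-\langle f\rangle_t)e^{-iN_kx_1}\rangle_t\big|\ge\frac1{2k^2}-\frac c{tN_k}\ge\frac1{4k^2}.$$

Here $\Phi_0(t)=t^{p'}$. By Jensen's inequality,

$$\mathbf D(R)^{p'/m}\ge(4k^2)^{-p'/m}\log(RN_k^{1/2}),$$

and the right side tends to infinity with $k$. ∎

### Proof of Corollary 1.3

(a) Use (1.6) with $\kappa=\min\{1,\gamma/(p-1)\}$, together with (2.1). Take $b=0$ in $\mathcal N$, and note that $\Phi_0(|\Psi|)\le c(s+|D\psi|)^p$.

(b) By (1.5), $\langle|U|\rangle_r$ stays bounded as $r\to0$. Hence

$$\Theta(r):=I(r)+\mathcal M(r)+d(r)(s^{p-1}+\langle|U|\rangle_r)\to0 .$$

By (1.7), $\limsup_{\rho\to0}E(\rho)\le c\,\Theta(r)$ for every small $r$. So $E(\rho)\to0$. By (1.5) with $e=\langle U\rangle_r$,

$$|\langle U\rangle_\rho-\langle U\rangle_r|\le c\,(E(r)+\Theta(r))\qquad(\rho\le r/2).\tag{6.2}$$

Thus the averages converge, and $x_0$ is a Lebesgue point of $U$.

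Suppose next that $\langle|D\psi-\xi|^p\rangle_r\to0$, and let $b=A(x_0,\xi)$. By continuity and the growth of $A$, $\langle|\Psi-b|^{p'}\rangle_r\to0$. For every $\varepsilon>0$ there is $C_\varepsilon$ with $\Phi_b(t)\le\varepsilon+C_\varepsilon t^{p'}$. Hence $\mathcal S_b(r)\to0$, and so $\mathcal M(r)\to0$.

(c) Local boundedness follows from (a). If $\psi\in C^1$, then $\mathcal M(r)\le\operatorname{osc}_{B_r}\Psi\to0$ locally uniformly. All the limits in (b) are then locally uniform in $x_0$. So $U$ is a locally uniform limit of the continuous functions $x_0\mapsto\langle U\rangle_r$. By (1.1), (2.1) and (2.2), $Du=A(x,\cdot)^{-1}(U)$ is continuous.

(d) Now $\Theta(r)\le C\varpi(r)$ locally uniformly. By (1.7), for a small fixed $\vartheta$,

$$E(\vartheta r)\le\tfrac12\vartheta^{\alpha/2}E(r)+C\varpi(r).$$

Since $\varpi(\vartheta r)\ge\vartheta^{\alpha/2}\varpi(r)$, iteration gives $E(r)\le C\varpi(r)$. Then (6.2) gives $|U(x_0)-\langle U\rangle_r|\le C\varpi(r)$. If $|y-x_0|=r$, the averages of $U$ over $B_r(y)$ and $B_{2r}(x_0)$ differ by at most $2^nE(2r)$. Hence $|U(x_0)-U(y)|\le C\varpi(r)$. ∎

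### Proof of Proposition 1.4

(1) We may assume $1<q<p\le n$. Let $\Omega=B_2(0)$. Choose a compact set $\Gamma\subset B_{1/2}(0)$ whose Hausdorff dimension lies strictly between $n-p$ and $n-q$. Then $\Gamma$ has positive $p$-capacity, zero $q$-capacity and zero Lebesgue measure.

Let $u\in W^{1,p}_0(\Omega)$ be the $p$-capacitary potential of $\Gamma$. Then $0\le u\le1$, and $-\Delta_pu$ is a nonzero nonnegative measure supported on $\Gamma$. Choose $\phi_k\in C_c^\infty(\Omega)$ with $0\le\phi_k\le1$, equal to $1$ near $\Gamma$, with supports shrinking to $\Gamma$, and with $\|D\phi_k\|_q\to0$.

Put $\psi_k=\phi_ku$. Then $\psi_k\le u$, with equality near $\Gamma$. So $u$ solves (1.2) with obstacle $\psi_k$ and $\mu=0$. Moreover $\|D\psi_k\|_q\to0$. For each $x_0\in B_1(0)\setminus\Gamma$, the function $\psi_k$ vanishes in a fixed neighbourhood of $x_0$ for large $k$. Hence $\sup_{t\le1}\langle|D\psi_k|^q\rangle_t\to0$.

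The modified estimate (1.8), with $R=1$, would therefore give $Du\in L^\infty(B_1(0))$. But then the total mass of $-\Delta_pu$ would be

$$\int|Du|^{p-2}Du\cdot D\phi_k\,dx\to0,$$

a contradiction.

(2) On the unit ball let $\psi(x)=x_1\log|x|-2|x|$. Then

$$\Delta\psi=\frac{nx_1}{|x|^2}-\frac{2(n-1)}{|x|}\le0 .$$

So $u=\psi$ solves the obstacle problem with $\mu=0$. Its gradient $e_1\log|x|+O(1)$ is unbounded near $0$ but belongs to BMO. Thus $\sup_t\inf_b\langle|D\psi-b|^2\rangle_t$ is bounded uniformly in $x_0$, and the modified estimates (1.5) and (1.6) fail as $x_0\to0$. ∎
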